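\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,dsfont,geometry,enumerate,natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathds 1}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{\bf Can mode forecasts be compared?\\ Pairwise scores and a converse to Osband's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No scoring function is strictly consistent for the mode, even among continuous unimodal densities. We show that mode forecasts can nevertheless be compared, from one observation and without a bandwidth, if two forecasts are scored against each other. We find all consistent pairwise scores for the mode on the real line and prove that only the trivial one exists in higher dimensions. We then characterize the functionals that admit such scores. For continuous functionals of any dimension on compact convex classes, convex level sets are necessary and sufficient, and they are also equivalent to the possibility of forecast comparison or regression by any method. Finally, the pairwise score yields a modal regression estimator without tuning parameters. It attains the minimax rate, with no logarithmic loss, under arbitrary heteroscedasticity, unknown order of the peak and adversarial contamination.
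\end{abstract}

\noindent\textit{MSC2020 classes:} 62C99; 62F07; 62G08

\section{Introduction}

Let $\F$ be a class of distributions on a Polish space $O$, and let $T\colon\F\to A$ be a functional. A scoring function $s\colon A\times O\to\R$ is strictly consistent for $T$ if, for each $F\in\F$, the value $T(F)$ is the only minimizer of $a\mapsto\int s(a,y)\dd F(y)$. If such a function exists, $T$ is elicitable. One can then reward honest forecasters, compare competing ones and fit regression models, although each distribution is observed only once \citep{Gneiting2011}.

\citet{Osband1985} observed that an elicitable functional has convex level sets $\F_a=\{F\in\F:T(F)=a\}$. \citet{Steinwart2014} proved a converse for real-valued functionals under continuity and non-degeneracy assumptions. Beyond that setting the converse breaks down in two ways. It fails for vector-valued functionals \citep{FK2015,Jia2026}, whose characterization was posed as an open problem by \citet{FKB2016}. And it fails for the mode. \citet{Heinrich2014} proved this relative to all Lebesgue densities, \citet{DF2020} excluded indirect elicitation through identifiable functionals, and \citet{HMF2021} showed that the mode is neither elicitable nor identifiable even relative to continuous unimodal densities. The usual remedy is to smooth the mode and let a bandwidth tend to zero \citep{Kemp2012,DPS2019}. For some vector-valued functionals one can instead use lexicographically ordered scores \citep{FH2024}.

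These results leave open the question that motivates them: for which functionals can forecasts be compared, and regression be carried out? A comparison of two forecasts $a$ and $b$ uses $s$ only through $s(a,y)-s(b,y)$. We therefore take the comparison itself as the primitive. A \emph{pairwise score} is a function $d\colon A\times A\times O\to\R$ with $d(a,b,y)=-d(b,a,y)$, such that $d(a,b,\cdot)$ is measurable and integrable under every $F\in\F$. Write $\bar d(a,b,F)=\int d(a,b,y)\dd F(y)$. We call $d$ \emph{$\F$-consistent} for $T$ if
\begin{equation}\label{eq:cons}
\bar d(T(F),b,F)\le0\qquad\text{for all }F\in\F,\ b\in A,
\end{equation}
and \emph{strictly} so if equality forces $b=T(F)$. In the latter case $T$ is \emph{pairwise elicitable}. Every elicitable functional is pairwise elicitable.

A strictly consistent pairwise score makes an ideal forecaster beat every rival in expectation, however the distribution changes from one occasion to the next. It also provides incentives. Suppose that two forecasters share the belief $F$ and that the first pays $d(a,b,Y)$ to the second. Then $T(F)$ is the only report that is safe from an expected loss, so truthful reporting is the unique equilibrium.

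Our first result is that the mode of a continuous unimodal density is pairwise elicitable, by the following rule.
\begin{center}
\begin{minipage}{0.75\textwidth}
{\it If the outcome falls between the two forecasts, the closer forecast wins. Otherwise the round is a draw.}
\end{minipage}
\end{center}
Without the restriction to outcomes between the forecasts, this would be the closeness criterion of \citet{Pitman1937}, which targets the median. Section~\ref{sec:mode} shows that the rule orders all point forecasts transitively, determines all other consistent rules, and proves that the multivariate mode has none.

Section~\ref{sec:char} treats general functionals. Theorem~\ref{thm:osband} shows that, for continuous functionals on compact convex classes, Osband's condition is equivalent to pairwise elicitability in every dimension. It is also equivalent to the existence of any valid procedure for forecast comparison or regression. Theorem~\ref{thm:general} gives an exact criterion that needs neither continuity nor compactness. Section~\ref{sec:reg} turns the rule above into a minimax optimal method for modal regression.

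Several ingredients are classical. Separation of convex sets of distributions by tests goes back to \citet{Kraft1955}. Building estimators from pairwise tests is due to \citet{LeCam1973} and \citet{Birge1983}; see \citet{BBS2017} and \citet{LM2020} for later forms. Local contrasts of counts are a standard means of detecting monotonicity of a density \citep{DW2008}, and \citet{WR2026} use them to test a given mode sequentially. To our knowledge, the pairwise elicitability of the mode, the characterizations and the regression theorem are new.

Throughout, $\F_0$ is the class of continuous Lebesgue densities $f$ on $\R$ with exactly one local maximum in $\{f>0\}$. This is the class of \citet{HMF2021}. We identify densities with distributions and write $u\wedge v=\min(u,v)$.

\section{Elicitability results for the mode}\label{sec:mode}

In formulas, the rule of the introduction is
\begin{equation}\label{eq:d0}
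d_0(a,b,y)=\one\{\min(a,b)<y<\max(a,b)\}\,\operatorname{sign}\big(|y-a|-|y-b|\big).
\end{equation}
For $f\in\F_0$, write $a\preceq b$ if $\bar d_0(a,b,f)\le0$, and $a\prec b$ if the inequality is strict.

\begin{theorem}\label{thm:mode}
The pairwise score $d_0$ is strictly $\F_0$-consistent for the mode. Moreover, for each $f\in\F_0$ the relation $\preceq$ is complete and transitive on the interval $\{f>0\}$. Of two points of this interval on the same side of the mode, the nearer one is strictly preferred.
\end{theorem}

Theorem~\ref{thm:mode} also allows mode forecasts to be validated, although the mode has no identification function. Let $a_t$ and $b_t$ be forecasts of $Y_t$ based on the past, and suppose that the conditional density of $Y_t$ lies in $\F_0$ and has mode $a_t$. For $\lambda\in[0,1]$, the products $\prod_{t\le n}\{1+\lambda d_0(a_t,b_t,Y_t)\}$ form a nonnegative supermartingale. By Ville's inequality, they ever reach $1/\alpha$ with probability at most $\alpha$. No stationarity or smoothness is needed.

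\begin{proof}[Proof of Theorem~\ref{thm:mode}]
Let $f\in\F_0$ have its local maximum at $m$. There are no points $m\le u<v$ with $f(u)\le f(v)$ and $f(v)>0$. Otherwise, integrability would give $w>v$ with $f(w)<f(v)$, and $f$ would attain its maximum over $[u,w]$ at an interior point, which would be a second local maximum. Hence $f$ is non-increasing to the right of $m$, and strictly decreasing there as long as it is positive. The symmetric statement holds to the left of $m$.

For $a<b$ and $z=(a+b)/2$ we have
\[
\bar d_0(a,b,f)=\int_z^bf(y)\dd y-\int_a^zf(y)\dd y=\int_0^{z-a}\{f(b-t)-f(a+t)\}\dd t .
\]
If $m\le a$ and $f(a)>0$, the last integrand is non-positive, and it is negative near $t=0$. Thus $a\prec b$. Together with the reflected statement, this proves strict consistency and the last assertion.

Completeness follows from antisymmetry. For transitivity, let $a<b$ lie in $\{f>0\}$ and note that $\partial_b\bar d_0(a,b,f)=f(b)-f(z)$. Suppose that $f(b)\ge f(z)$. Then $z<m$, so that $f<f(z)$ on $[a,z)$ and $f\ge f(z)$ on $[z,b]$, which gives $\bar d_0(a,b,f)>0$. The function $b\mapsto\bar d_0(a,b,f)$ therefore has a negative derivative wherever it is non-positive. For $a<b<c$ in $\{f>0\}$, this and its reflection yield
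\[
a\preceq b\ \Longrightarrow\ a\prec c,\qquad\qquad c\preceq b\ \Longrightarrow\ c\prec a .
\]
A failure of transitivity would produce three points $a<b<c$ with $a\preceq b\preceq c\preceq a$ or with $c\preceq b\preceq a\preceq c$. The two implications exclude both cycles.
\end{proof}

We next describe all consistent pairwise scores. The necessity part uses the approximation of uniform densities from \citet[Lemma~2]{HMF2021}.

\begin{theorem}\label{thm:class}
A pairwise score $d$ is $\F_0$-consistent for the mode if and only if, for all $a<b$, the function $d(a,b,\cdot)$ vanishes almost everywhere outside $[a,b]$ and
\[
\Phi_{a,b}(t)=-\int_a^td(a,b,y)\dd y
\]
satisfies $\Phi_{a,b}\ge0$ on $[a,b]$ and $\Phi_{a,b}(b)=0$. It is strictly consistent if and only if, in addition, no $\Phi_{a,b}$ vanishes identically on a neighbourhood of $a$ or of $b$ in $[a,b]$.
\end{theorem}

\begin{proof}
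The function $d(a,b,\cdot)$ is locally integrable, since $\F_0$ contains the normal densities. The uniform density on $[u,v]$ is an almost everywhere limit of uniformly bounded members of $\F_0$ with a common bounded support and any prescribed mode in $[u,v]$. By dominated convergence, consistency implies that $\int_u^vd(a,b,y)\dd y$ is non-positive if $a\in[u,v]$ and non-negative if $b\in[u,v]$. The integral therefore vanishes whenever $u\le a$ and $v\ge b$. Differentiating in $u$ and $v$ shows that $d(a,b,\cdot)=0$ almost everywhere outside $[a,b]$. Taking $u=a$ gives the conditions on $\Phi_{a,b}$.

Conversely, under these conditions, integration by parts gives $\bar d(a,b,f)=\int_a^b\Phi_{a,b}\dd f$. If $f$ has mode $a$, then $-\mathrm df$ is a positive measure on $[a,b]$ whose support is an interval $[a,a+\varepsilon]$. Every $\varepsilon\in(0,b-a]$ occurs for some such $f$. The integral is thus non-positive, and it is zero exactly when $\Phi_{a,b}$ vanishes on $[a,a+\varepsilon]$. The case of mode $b$ is symmetric.
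\end{proof}

Theorem~\ref{thm:class} locates the obstruction to ordinary elicitability. If $d(a,b,y)=s(a,y)-s(b,y)$, then $d(a,b,\cdot)=d(a,t,\cdot)+d(t,b,\cdot)$ for $a<t<b$. Both terms on the right integrate to zero over $[a,t]$, so $\Phi_{a,b}\equiv0$. This recovers the main theorem of \citet{HMF2021}.

It also shows what is given up. The sums $\bar d_0(a,b,f)+\bar d_0(b,c,f)+\bar d_0(c,a,f)$ cannot all vanish, since $d_0(a,0,y)$ would otherwise be a strictly consistent scoring function. So three forecasters who issue suitable values $a,b,c$ in rotation beat one another in a cycle. Such cycles never involve an ideal forecaster.

The positive result is special to the real line. Let $\mathcal L_p$ be the class of continuous log-concave densities on $\R^p$ with a unique maximizer.

\begin{theorem}\label{thm:multi}
Let $p\ge2$, and let $d$ be an $\mathcal L_p$-consistent pairwise score for the mode. Then $d(a,b,\cdot)=0$ almost everywhere for all $a,b\in\R^p$. In particular, the mode is not pairwise elicitable relative to any class containing $\mathcal L_p$.
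\end{theorem}

\begin{proof}
Fix $a\ne b$. As before, $d(a,b,\cdot)$ is locally integrable. The convex function $\ell(y)=\|y-a\|+\|y-b\|$ is minimal at both $a$ and $b$. Off the line through $a$ and $b$, its Hessian is
\[
\frac{I-uu^\top}{\|y-a\|}+\frac{I-ww^\top}{\|y-b\|},
\]
where $u$ and $w$ are the directions of $y-a$ and $y-b$. These are not parallel, so the Hessian is positive definite.

Let $\psi$ be smooth with compact support off that line. Choose $R$ larger than the maximum of $\ell$ on $\{a\}\cup\operatorname{supp}\psi$. For all sufficiently small $|\varepsilon|$, the function $R-\ell+\varepsilon\psi$ is concave, and its positive part is $h_\varepsilon=(R-\ell)_++\varepsilon\psi$. For $\eta>0$, the concave function $R-\ell+\varepsilon\psi-\eta\|\cdot-a\|$ has a strict local maximum at $a$, which is then its only global maximum. Its positive part is therefore a multiple of a member of $\mathcal L_p$ with mode $a$. Letting $\eta\to0$ in \eqref{eq:cons} gives $\int d(a,b,y)h_\varepsilon(y)\dd y\le0$.

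Exchanging $a$ and $b$ gives the opposite inequality, so the integral vanishes for all small $|\varepsilon|$. Hence $\int d(a,b,y)\psi(y)\dd y=0$ for every such $\psi$. Since the line is a null set, the claim follows.
\end{proof}

\section{Characterization results}\label{sec:char}

In this section we take $A=T(\F)$. In the first theorem $A$ carries a metric $r\le1$, and $A^n$ carries the metric $r_n(g,h)=n^{-1}\sum_ir(g_i,h_i)$. The bound on $r$ is only a normalization, because $A$ will be compact.

\begin{theorem}\label{thm:osband}
Let $\F$ be convex and compact for weak convergence, and let $T\colon\F\to A$ be continuous. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $T$ has convex level sets.
\item $T$ is pairwise elicitable.
\item $T$ has a strictly consistent pairwise score with $|d|\le1$ such that $(a,b)\mapsto d(a,b,\cdot)$ is continuous into $C_b(O)$ with the supremum norm.
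\item For all $a\ne b$ there are $n$ and a measurable $\phi\colon O^n\to[0,1]$ with the following property. For independent $Y_1,\dots,Y_n$, the expectation $\E\phi(Y_1,\dots,Y_n)$ is above $1/2$ whenever all their laws lie in $\F_a$, and below $1/2$ whenever all lie in $\F_b$.
\item For each $\varepsilon>0$ there is $\gamma>0$ with the following property. If a closed set $\G\subseteq A^n$ is covered by at most $e^{\gamma n}$ balls of radius $\gamma$, then there is an estimator $\hat g$ such that
\[
\Pr\{r_n(\hat g,m)>\varepsilon\}\le2e^{-\gamma n}
\]
whenever the $Y_i\sim F_i\in\F$ are independent and $m=(T(F_i))_{i\le n}\in\G$.
\end{enumerate}
\end{theorem}

Statement (iv) asks only that some procedure, of whatever form, do better than a coin toss at telling an ideal forecaster from a rival. Statement (v) says that regression for $T$ is uniformly consistent over all models of entropy $o(n)$, when nothing else about the $F_i$ is modelled. Thus a functional either has a continuous pairwise score or admits no valid method of comparison at all.

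Elicitability cannot be added to the list. On the class of all distributions on $[0,1]$, the pair formed by the mean and the third central moment is continuous and has convex level sets. It is also identifiable, and \citet{Jia2026} shows that no identifiable and elicitable functional of dimension below three determines the third central moment.

The estimator in (v) is the one whose worst defeat is smallest. For $g,h\in\G$ put
\begin{equation}\label{eq:est}
D_n(g,h)=\frac1n\sum_{i=1}^nd(g_i,h_i,Y_i),\qquad R_n(g)=\max_{h\in\G}D_n(g,h),\qquad\hat g\in\operatorname*{arg\,min}_{g\in\G}R_n(g).
\end{equation}
If $d$ is a difference of scores, this is the usual $M$-estimator.

\begin{proof}[Proof of Theorem~\ref{thm:osband}]
\emph{(i) implies (iii).} For $a\ne b$, the sets $\F_a$ and $\F_b$ are disjoint, convex and compact in the space of finite signed measures with the topology induced by $C_b(O)$. By the Hahn--Banach theorem, after subtracting a constant and rescaling, there is $\varphi\in C_b(O)$ with $|\varphi|\le1$ whose expectation is negative on $\F_a$ and positive on $\F_b$.

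The set $\{F\in\F:\int\varphi\dd F\ge0\}$ is compact, so its image under $T$ is closed, and this image omits $a$. Likewise, the image of $\{F\in\F:\int\varphi\dd F\le0\}$ is closed and omits $b$. The same $\varphi$ therefore works for all pairs in a neighbourhood of $(a,b)$.

Take a locally finite partition of unity $(\chi_j)$ on the metric space $\{(a,b):a\ne b\}$, subordinate to these neighbourhoods, and let $\varphi_j$ be the corresponding functions. Then $e(a,b,\cdot)=\sum_j\chi_j(a,b)\varphi_j$ has negative expectation on $\F_a$ and positive expectation on $\F_b$, and it depends continuously on $(a,b)$. The score
\[
d(a,b,y)=\tfrac12r(a,b)\{e(a,b,y)-e(b,a,y)\},\qquad d(a,a,y)=0,
\]
has all the properties in (iii).

\emph{(iii) implies (ii), and (ii) implies (i).} The first implication is trivial. For the second, suppose that a mixture $H$ of two members of $\F_a$ lies in $\F_b$, where $b\ne a$. Then $\bar d(a,b,H)<0$ by linearity and $\bar d(b,a,H)<0$ by strict consistency. This contradicts antisymmetry.

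\emph{(iii) implies (v).} A measurable minimizer in \eqref{eq:est} exists because $\G$ is compact and $R_n$ is continuous. The function $(b,F)\mapsto\bar d(b,T(F),F)$ is continuous and non-negative. On the compact set where $r(b,T(F))\ge\varepsilon/2$ it is positive, hence at least some $\mu>0$. Put $\tau=\mu\varepsilon/6$. If $r_n(g,m)>\varepsilon$, then $r(g_i,m_i)\ge\varepsilon/2$ for at least $n\varepsilon/2$ indices, so that $\E D_n(g,m)\ge3\tau$.

By uniform continuity there is $L>0$ such that $|d(b,a,y)-d(b',a,y)|\le\tau/8+Lr(b,b')$ for all arguments. Let $\gamma=\min\{\tau/(8L),\tau^2/16\}$. On a ball of radius $\gamma$, both $D_n(\cdot,m)$ and its expectation differ from their values at the centre by at most $\tau/4$. By Hoeffding's inequality, $D_n(\cdot,m)$ is within $\tau/2$ of its expectation at all centres, except with probability at most $2e^{\gamma n-n\tau^2/8}\le2e^{-\gamma n}$.

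Outside this exceptional event, $|D_n(h,m)-\E D_n(h,m)|\le\tau$ for all $h\in\G$. Since $\E D_n(h,m)\ge0$, antisymmetry gives $R_n(m)\le\tau$. On the other hand, $R_n(g)\ge D_n(g,m)\ge2\tau$ whenever $r_n(g,m)>\varepsilon$. No such $g$ is a minimizer.

\emph{(v) implies (iv).} Let $\G$ consist of $(a,\dots,a)$ and $(b,\dots,b)$. Take $\varepsilon=r(a,b)/3$ and $n$ with $e^{\gamma n}>4$. Let $\phi$ indicate that $\hat g$ is within $\varepsilon$ of $(a,\dots,a)$.

\emph{(iv) implies (i).} Suppose that a mixture $H$ of $F,G\in\F_a$ lies in $\F_b$, where $b\ne a$. Then $H^{\otimes n}$ is a mixture of products whose factors are $F$ or $G$. The expectation of $\phi$ under $H^{\otimes n}$ would be both above and below $1/2$.
\end{proof}

The mode on $\F_0$ is not covered by Theorem~\ref{thm:osband}: the class is neither convex nor compact, and any two level sets are at total variation distance zero. The next theorem makes no regularity assumption on $T$ and applies to any class of densities. Let $\mathcal C_a$ be the set of finite non-negative linear combinations of members of $\F_a$.

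\begin{theorem}\label{thm:general}
Let $\F$ be any class of densities with respect to a $\sigma$-finite Borel measure on $O$, and let $T$ be any functional on $\F$. Then $T$ has a bounded strictly consistent pairwise score if and only if
\begin{equation}\label{eq:stable}
\inf\big\{\|f+u-w\|_1:u\in\mathcal C_a,\ w\in\mathcal C_b\big\}>0\qquad\text{for all }a\ne b\text{ and }f\in\F_a .
\end{equation}
\end{theorem}

If $\F$ is convex, Osband's condition says precisely that $f+u-w$ is never zero. Condition \eqref{eq:stable} is thus the requirement that Osband's condition survive passage to the limit. The mode satisfies it on the line by Theorem~\ref{thm:mode} and violates it in higher dimensions by Theorem~\ref{thm:multi}. The proof combines separation with an exhaustion argument in the manner of \citet{HS1949}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $d$ be strictly consistent with $|d|\le1$. The integral of $d(b,a,\cdot)$ is non-negative against $u\in\mathcal C_a$ and non-positive against $w\in\mathcal C_b$. Hence $\|f+u-w\|_1\ge\bar d(b,a,f)>0$.

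Conversely, assume \eqref{eq:stable} and fix $a\ne b$. Each $f\in\F_a$ has positive distance from the convex cone $\mathcal C_b-\mathcal C_a$ in $L^1$. The Hahn--Banach theorem gives a measurable $\varphi_f$ with $|\varphi_f|\le1$ whose expectation is non-negative on $\F_a$, non-positive on $\F_b$ and positive under $f$. The sets of densities under which $\varphi_f$ has positive expectation are open and cover $\F_a$. As $L^1$ is separable, countably many of them suffice, say those of $f_1,f_2,\dots$. Then $e(a,b,\cdot)=\sum_j2^{-j}\varphi_{f_j}$ has positive expectation on all of $\F_a$ and non-positive expectation on $\F_b$. The score $d(a,b,\cdot)=e(b,a,\cdot)-e(a,b,\cdot)$, with $d(a,a,\cdot)=0$, is bounded and strictly consistent.
\end{proof}

\section{Regression results}\label{sec:reg}

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\sim P$, where $X$ takes values in an arbitrary measurable space. For $\beta>0$ and $0<c\le C$, we write $P\in\mathcal P(\beta,c,C)$ if, for almost all $x$, the conditional density $f_x$ of $Y$ belongs to $\F_0$ and its mode $m(x)$ satisfies
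\begin{equation}\label{eq:peak}
c|t|^\beta\le f_x(m(x))-f_x(m(x)+t)\le C|t|^\beta,\qquad|t|\le1 .
\end{equation}
A smooth non-degenerate peak has $\beta=2$. We assume no symmetry, no moments, no differentiability and no regularity in $x$. With $q=1+\beta$, the error of a function $g$ is measured by
\[
\rho(g)=\big[\E\{(|g(X)-m(X)|\wedge1)^q\}\big]^{1/q}.
\]

Let $\G$ be a countable class of measurable functions whose subgraphs $\{(x,t):g(x)>t\}$ have Vapnik--Chervonenkis (VC) dimension at most $V$, where $V\ge1$. An example is a linear model of dimension $V$ with rational coefficients; the restriction to rational coefficients does not change $\inf_{g\in\G}\rho(g)$. Let $\hat g$ be any solution of \eqref{eq:est} with $d=d_0$, $g_i=g(X_i)$ and $h_i=h(X_i)$. The extrema are attained because $D_n$ takes finitely many values. The estimator depends on nothing but $\G$ and the data.

\begin{theorem}\label{thm:upper}
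There is a constant $K=K(\beta,c,C)$ such that, for all $P\in\mathcal P(\beta,c,C)$ and $t\ge0$, the following holds with probability at least $1-e^{-t}$. If $\hat g$ is computed after any $k\ge0$ of the observations have been replaced by arbitrary values, then
\[
\rho(\hat g)\le K\bigg\{\inf_{g\in\G}\rho(g)+\Big(\frac{V+t}n\Big)^{1/(2\beta+1)}+\Big(\frac kn\Big)^{1/(\beta+1)}\bigg\}.
\]
\end{theorem}

For linear models the bound cannot be improved, even if $\beta$, $c$, $C$ and $k$ are known.

\begin{theorem}\label{thm:lower}
Let $c<C\wedge\frac12$. There is $\kappa'=\kappa'(\beta,c,C)>0$ with the following property. Let a linear space of measurable functions of dimension $V\le n$ be given, and let $0\le k\le n$. For every estimator $\tilde g$ there are $P\in\mathcal P(\beta,c,C)$ with $m$ in that space and a randomized replacement of at most $k$ observations such that
\[
\E\rho(\tilde g)\ge\kappa'\big\{(V/n)^{1/(2\beta+1)}+(k/n)^{1/(\beta+1)}\big\}.
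\]
\end{theorem}

Without covariates or contamination, the rate $n^{-1/(2\beta+1)}$ was established by \citet{AQZ2022}, who attain it adaptively with multiscale histograms and do not need unimodality. The regression methods of \citet{Kemp2012}, \citet{YL2014} and \citet{FFS2020} optimize a kernel criterion and require a bandwidth. If the densities have three derivatives, a suitably tuned kernel method reaches the faster rate $n^{-2/7}$ in fixed dimension. We make no claim that $\hat g$ exploits such extra smoothness, and we do not study its computation.

The proof of Theorem~\ref{thm:upper} has two ingredients. Against a good candidate, a candidate with error $\delta$ loses by a margin of order $\delta^q$. The fluctuations are only of order $(V\delta/n)^{1/2}$, because most rounds between close candidates are draws. Below, $\lesssim$ hides constants that depend only on $\beta$, $c$ and $C$.

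Put $M=C+1$. Integrating \eqref{eq:peak} over $|t|\le1$ gives $f_x\le M$, and therefore
\begin{equation}\label{eq:flat}
0\le f_x(m(x))-f_x(m(x)+t)\le M(|t|\wedge1)^\beta\qquad\text{for all }t\in\R .
\end{equation}

\begin{lemma}\label{lem:drift}
There are $\kappa,K_1>0$, depending only on $\beta,c,C$, such that every $f\in\F_0$ with mode $m$ that satisfies \eqref{eq:peak} also satisfies
\[
\bar d_0(b,a,f)\ge2\kappa(|b-m|\wedge1)^q-K_1(|a-m|\wedge1)^q\qquad\text{for all }a,b\in\R .
\]
\end{lemma}

\begin{proof}
By translation and reflection, assume that $m=0$ and $b\ge0$. Put $u=|a|\wedge1$, $w=b\wedge1$ and $\eta=\frac12\{c/(2C)\}^{1/\beta}$. In
\[
\bar d_0(b,0,f)=\int_0^{b/2}\{f(t)-f(b-t)\}\dd t
\]
the integrand is non-negative. For $t\le\eta w$ it is at least
\[
f(\eta w)-f(w/2)\ge c(w/2)^\beta-C(\eta w)^\beta=\tfrac12c(w/2)^\beta .
\]
Hence $\bar d_0(b,0,f)\ge3\kappa w^q$, where $3\kappa=\eta c2^{-q}$.

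The function $\psi=d_0(b,a,\cdot)-d_0(b,0,\cdot)$ has integral zero and vanishes for $|y|>\max(|a|,b)$. Moreover, $\|\psi\|_1\le3|a|$. Indeed, if $|a|<b$, passing from $0$ to $a$ moves a jump of size one by $|a|$ and a jump of size two by $|a|/2$. If $|a|\ge b$, then $\|\psi\|_1\le|b-a|+b$. For $|a|\le1$, \eqref{eq:flat} now gives
\[
\Big|\int\psi(y)f(y)\dd y\Big|=\Big|\int\psi(y)\{f(y)-f(0)\}\dd y\Big|\le3Mu\max(u,w)^\beta .
\]
For $|a|>1$ the same bound holds because $|\psi|\le2$. By Young's inequality, the right-hand side is at most $\kappa w^q+K_1u^q$.
\end{proof}

We shall use two results from empirical process theory. Let $\Xi$ be a countable class of functions with $|\xi|\le\one_S$ and $P\xi^2\le\sigma^2$ for all $\xi\in\Xi$. Let $W=\sup_{\xi\in\Xi}|(P_n-P)\xi|$, where $P_n$ is the empirical measure. With a universal constant $K_0$, Talagrand's inequality \citep{Bousquet2002} gives
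\begin{equation}\label{eq:tal}
\Pr\big\{W>K_0\big(\E W+\sigma\sqrt{x/n}+x/n\big)\big\}\le e^{-x},\qquad x>0 .
\end{equation}
Suppose also that $0<\sigma^2\le P(S)$ and that, for every finitely supported $Q$ with $Q(S)>0$ and every $\varepsilon\in(0,1]$, the class is covered by at most $(B/\varepsilon)^v$ balls of radius $\varepsilon Q(S)^{1/2}$ in $L^2(Q)$, where $B\ge e$ and $v\ge1$. Then \citet[Corollary~5.1]{CCK2014} show that
\begin{equation}\label{eq:cck}
\E W\le K_0\big(\sigma\sqrt{v\Lambda/n}+v\Lambda/n\big),\qquad\Lambda=\log\big\{BP(S)^{1/2}/\sigma\big\}.
\end{equation}
A direct application of \eqref{eq:cck} would cost a logarithm. The next lemma avoids this by splitting the sample space according to the distance of $y$ from the mode.

Fix $g_0\in\G$, and put
\[
\xi_h(x,y)=d_0(h(x),g_0(x),y),\qquad W(\delta)=\sup_{h\in\G:\,\rho(h)\le\delta}|(P_n-P)\xi_h| .
\]

\begin{lemma}\label{lem:fluct}
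Let $V\le n$ and $\delta\ge\max\{\rho(g_0),(V/n)^{1/(2\beta+1)}\}$. Then $P\xi_h^2\lesssim\delta$ whenever $\rho(h)\le\delta$, and $\E W(\delta)\lesssim(V\delta/n)^{1/2}$.
\end{lemma}

\begin{proof}
Since $\rho\le1$, we may assume that $\delta\le1$.

We first bound the entropy. The values of $\xi_h$ at $N$ points $(x_i,y_i)$ are determined by the signs of $h(x_i)-y_i$ and $h(x_i)-\{2y_i-g_0(x_i)\}$. The sets $\{h(x)>t\}$ have VC dimension at most $V$. So do the sets $\{h(x)\ge t\}$, as one sees by lowering the thresholds of a shattered set slightly. For $N\ge V$, Sauer's lemma therefore allows at most $(2eN/V)^{2V}$ vectors of values. This is less than $2^N$ when $N\ge13V$, so the sets $\{\xi_h=1\}$ and the sets $\{\xi_h=-1\}$ each have VC dimension at most $13V$.

\citet{Haussler1995} shows that a class of sets of VC dimension at most $v$ has $L^1(Q)$ covering numbers at most $e(v+1)(2e/\varepsilon)^v$ for every $Q$. Apply this to both classes and to the conditional measures $Q(\cdot\mid S)$. For every measurable set $S$, the class $\{\xi_h\one_S\}$ then satisfies the covering hypothesis of \eqref{eq:cck} with a universal $B$ and with $v\lesssim V$.

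Now let $z(x,y)=|y-m(x)|\wedge1$ and $J=\lceil\log_2(1/\delta)\rceil$. Partition the sample space into
\[
S_0=\{z\le\delta\},\qquad S_j=\{2^{j-1}\delta<z\le2^j\delta\},\quad1\le j\le J .
\]
Given $X$, the probability of $S_j$ is at most $p_j=2M2^j\delta$. This follows from $f_x\le M$ if $2^j\delta<1$, and it is trivial otherwise.

Let $\rho(h)\le\delta$, and put $u_h=\max(|h-m|,|g_0-m|)\wedge1$. Then $\E u_h(X)^q\le2\delta^q$, and $\xi_h(x,y)=0$ unless $z(x,y)\le u_h(x)$. For $j\ge1$, Markov's inequality gives $\Pr\{u_h(X)>2^{j-1}\delta\}\le2^{1+q-jq}$. Hence, for all $0\le j\le J$,
\[
P(\xi_h^2\one_{S_j})\le s_j^2:=p_j\min\big(1,2^{1+q-jq}\big)\lesssim\delta2^{-j\beta}.
\]
Summing over $j$ proves the first assertion.

For each $j$ with $P(S_j)>0$, apply \eqref{eq:cck} with $S=S_j$ and $\sigma^2=s_j^2\wedge P(S_j)$. Then $\sigma\le s_j$ and $\Lambda\le\log(Bp_j^{1/2}/s_j)\lesssim j+1$. Consequently,
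\[
\E W(\delta)\lesssim\sum_{j=0}^J\bigg\{\Big(\frac{V\delta}n\,2^{-j\beta}(j+1)\Big)^{1/2}+\frac{V(j+1)}n\bigg\}\lesssim\Big(\frac{V\delta}n\Big)^{1/2}+\frac{V(J+1)^2}n .
\]
Finally, $V/n\le\delta^{2\beta+1}$ implies $V/n\le\delta^\beta(V\delta/n)^{1/2}$, and $\delta^\beta(J+1)^2\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $g_0\in\G$ with $\rho(g_0)\le\inf_\G\rho+(V/n)^{1/(2\beta+1)}$. Put
\[
\delta=\max\big[\rho(g_0),\,L\{(V+t)/n\}^{1/(2\beta+1)}\big],
\]
where $L\ge1$ will be fixed below. Since $\rho\le1$, there is nothing to prove if $\delta>1$. So let $\delta\le1$, and write $\delta_j=2^j\delta$ and $x_j=t+j+1$ for $j\ge0$. Note that
\[
\max(V,x_j)/n\le2^j(V+t)/n\le2^j\delta^{2\beta+1}/L .
\]
By Lemma~\ref{lem:fluct} and \eqref{eq:tal}, with probability at least $1-\sum_je^{-x_j}\ge1-e^{-t}$ we have, for all $j\ge0$,
\[
W(\delta_j)\lesssim2^j\delta^qL^{-1/2}+2^j\delta^{2\beta+1}L^{-1}\lesssim\delta_j^qL^{-1/2}.
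\]
Fix $L=L(\beta,c,C)$ so large that this gives $W(\delta_j)\le\kappa2^{-q}\delta_j^q$. On this event, taking the least $j$ with $\rho(h)\le\delta_j$ shows that
\[
|(P_n-P)\xi_h|\le\kappa\{\rho(h)^q+\delta^q\}\qquad\text{for all }h\in\G .
\]

Lemma~\ref{lem:drift} gives $P\xi_h\ge2\kappa\rho(h)^q-K_1\delta^q$. Replacing $k$ observations changes $D_n$ by at most $2k/n$. The modified data therefore satisfy
\[
D_n(h,g_0)\ge\kappa\rho(h)^q-Z\quad\text{for all }h\in\G,\qquad Z=(K_1+\kappa)\delta^q+2k/n .
\]
By antisymmetry, $R_n(g_0)\le Z$. Thus
\[
\kappa\rho(\hat g)^q-Z\le D_n(\hat g,g_0)\le R_n(\hat g)\le R_n(g_0)\le Z ,
\]
and the bound $\rho(\hat g)\le(2Z/\kappa)^{1/q}$ is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $c_1$ with $c<c_1<C\wedge\frac12$, and let $f_0(y)=c_1(R^\beta-|y|^\beta)_+$. This is a density if $R^q=q/(2\beta c_1)$, and then $R>1$. Choose $\eta\in(0,1)$ so small that
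\[
(1-\eta)^{-1}\le R,\qquad c_1(1+\eta)^{-\beta}\ge c,\qquad c_1(1-\eta)^{-\beta}\le C .
\]
For $\delta\in(0,1]$, let $\psi_\pm$ be the continuous function that equals the identity outside $(-\delta,\delta)$, vanishes at $\pm\eta\delta$ and is linear on the two remaining intervals. Put $f_\pm=f_0\circ\psi_\pm$.

Since $f_0$ is even, $f_\pm$ integrates to one. It belongs to $\F_0$ and has mode $\pm\eta\delta$. It satisfies \eqref{eq:peak} because all slopes of $\psi_\pm$ lie between $(1+\eta)^{-1}$ and $(1-\eta)^{-1}$. The two densities agree outside $[-\delta,\delta]$. On this interval they differ by at most $c_1\delta^\beta$ and are at least $f_0(1)>0$. Their total variation distance is therefore at most $c_1\delta^q$, and their $\chi^2$ and Kullback--Leibler divergences are $\lesssim\delta^{2\beta+1}$.

Choose points $x_1,\dots,x_V$ at which evaluation maps the given linear space onto $\R^V$, and let $X$ be uniform on them. For $\sigma\in\{+,-\}^V$, let $Y$ have density $f_{\sigma_j}$ given $X=x_j$. Each of these laws is admissible.

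First leave the data unchanged, and let $\delta$ be a sufficiently small multiple of $(V/n)^{1/(2\beta+1)}$. If two sign vectors differ in one coordinate, the laws of the corresponding samples have divergence at most $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. For uniformly distributed $\sigma$, the sign of $\tilde g(x_j)$ thus differs from $\sigma_j$ with probability at least $1/4$. Since
\[
\rho(\tilde g)\ge\frac1V\sum_{j=1}^V\big(|\tilde g(x_j)-m(x_j)|\wedge1\big),
\]
some $\sigma$ gives $\E\rho(\tilde g)\ge\eta\delta/4$.

Next let $k\ge1$, take $\delta=(k/n)^{1/q}$ and consider the two constant sign vectors. Their samples can be coupled so that the expected number of differing observations is at most $nc_1\delta^q\le k/2$. With probability at least $1/2$, the second sample can then be turned into the first by at most $k$ replacements. On this event the estimator is the same under both laws, and its two errors sum to at least $2\eta\delta\wedge1\ge\eta\delta$. One of the two expected errors is therefore at least $\eta\delta/4$. The larger of the two lower bounds is at least half their sum, which completes the proof.
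\end{proof}

\end{document}
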